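\documentclass[a4paper,10pt]{article}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}

\title{Periodic critical nuclei in a bistable age-structured\\ population model with diffusion}
\author{Claude}
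\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the solutions that separate extinction from propagation in the diffusive Gurtin--MacCamy model on $\R^N$ with an increasing bistable birth function. For the bistable reaction--diffusion equation, such a solution converges to a ground state. Age structure changes this picture. Suppose that individuals disperse before they reproduce and that the net maternity function is symmetric about its mean $m$. We prove that every threshold solution is asymptotically $2m$-periodic, and that it converges to a single localized periodic solution if the birth function is analytic. If $m$ is large and the population is founded by one cohort, the limit is not stationary: births occur in bursts whose total duration per period is bounded independently of $m$. These results hold in every dimension and far from any bifurcation point. They rest on a theorem valid for all bounded fertility rates: the transition is sharp, and the threshold solution stays localized in space. We also give conditions on the fertility under which the threshold solution approaches ground states.

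\medskip\noindent\textbf{Key words.} Age-structured model, Allee effect, threshold solution, periodic solution, Liouville theorem, Lyapunov functional.

\smallskip\noindent\textbf{2020 Mathematics Subject Classification:} 35B40, 35B10, 35B53, 45M05, 92D25.
\end{abstract}

\section{Introduction}

We consider the population model of Gurtin and MacCamy \cite{GM} with diffusion in $\R^N$, $N\ge1$:
\begin{equation}\label{model}
\begin{dcases}
\partial_tu+\partial_au=d(a)\Delta_x u-\mu(a)u, & t>0,\ a>0,\ x\in\R^N,\\
u(t,0,x)=f\Big(\int_0^\infty\beta(a)u(t,a,x)\dd a\Big), & t>0,\ x\in\R^N,\\
u(0,\cdot,\cdot)=u_0 .
\end{dcases}
\end{equation}
Here $u(t,a,x)$ is the density of individuals of age $a$ at position $x$, and $d$, $\mu$, $\beta$ are their diffusivity, mortality and fertility. The function $f$ converts offspring into recruits. We take it increasing and bistable, which models a strong Allee effect. Small introductions then die out and large ones invade. Our subject is the behavior in between.

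For the model without space, Griette and Herrera \cite{GH} proved that the transition occurs at exactly one parameter in a monotone family of initial data, provided that $\beta$ has compact support or that the rates are eventually constant. They left the fate of the threshold solution open. They expected periodic behavior, by analogy with scalar delay equations with monotone feedback \cite{KWW,MPS}. The theory of those equations rests on counting sign changes, a tool that is not available for \eqref{model}. With Kang \cite{GHK}, the same authors constructed bistable fronts for \eqref{model} with $N=1$ and $d\equiv1$.

When the coefficients do not depend on age, \eqref{model} reduces to a bistable reaction--diffusion equation. For that equation, sharp thresholds are due to Zlato\v s \cite{Z} and Du and Matano \cite{DM} on the line, and to Pol\'a\v cik \cite{P} and Muratov and Zhong \cite{MZ} in $\R^N$. Nonlocal dispersal is treated in \cite{ZLY} and, recently, by Hu \cite{Hu}. Whenever the equation is autonomous, the limits of threshold solutions found in these works are \emph{ground states}, that is, positive stationary solutions that vanish at infinity. A ground state is therefore regarded as the critical nucleus that a population has to exceed in order to invade.

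We show that the critical nucleus of an age-structured population can instead be periodic in time, and that it attracts the threshold solution. Our setting is that of a species with dispersing larvae and sedentary adults. We know of no earlier proof, for an autonomous order-preserving equation on $\R^N$, that a threshold solution converges to a nonstationary localized state.

\subsection{Assumptions and main results}

We write $\BB_R$ for the ball of radius $R$ centered at the origin of $\R^N$, and set
\[
\Pi(a)=e^{-\int_0^a\mu},\qquad \gamma(a)=\beta(a)\Pi(a),\qquad D(a)=\int_0^ad,\qquad a^*=\sup\supp\gamma\in(0,\infty].
\]
The function $\gamma$ is the net maternity function. The following assumption is in force throughout.

\begin{assumption}\label{as1}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item $\beta,\mu,d\in L^\infty_+(0,\infty)$, $\mu\ge\underline\mu>0$, $\int_0^\infty\gamma=1$, and $D>0$ a.e.\ on $\{\gamma>0\}$.
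\item $f\in C^1(\R_+,\R_+)$ has a positive bounded derivative and exactly three fixed points $0<\kappa_1<\kappa_2$. Moreover $f'(0),f'(\kappa_2)<1<f'(\kappa_1)$ and $\limsup_{s\to\infty}f(s)/s<1$.
\item $\int_0^{\kappa_2}(f(s)-s)\dd s>0$.
\end{enumerate}
\end{assumption}

Condition (iii) is the invasion condition of \cite{GHK}. An initial datum is \emph{admissible} if it is Borel and $0\le u_0(a,x)\le\bar u(a)\one_{\BB_{R_0}}(x)$ for some $\bar u\in L^1(0,\infty)$ and $R_0>0$. We follow the solution through
\[
B(t,x)=\int_0^\infty\beta(a)u(t,a,x)\dd a,
\]
so that $f(B)$ is the birth rate. The solution \emph{goes extinct} if $B(t,\cdot)\to0$ uniformly, and \emph{propagates} if $B(t,\cdot)\to\kappa_2$ locally uniformly. By \eqref{char} below, $u(t,\cdot,x)$ then tends in $L^1(0,\infty)$ to $0$ or to $\overline\varphi_2=\kappa_2\Pi$, respectively. A solution with admissible datum that does neither is a \emph{threshold solution}.

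Let $G_r$ be the heat kernel at time $r$, with $G_0$ the Dirac mass. Define the probability density
\[
k(a,y)=\gamma(a)G_{D(a)}(y)\one_{a>0}\quad\text{on }\R^{1+N}.
\]
An \emph{entire solution} is a bounded continuous function $U\ge0$ such that
\begin{equation}\label{entire}
U=k*f(U)\quad\text{in }\R^{1+N}.
\end{equation}
It corresponds to the population $\Pi(a)\,G_{D(a)}*f(U(t-a,\cdot))$. A \emph{nucleus} is an entire solution with
\[
U>0,\qquad\sup U<\kappa_2,\qquad\lim_{|x|\to\infty}\sup_{t\in\R}U(t,x)=0 .
\]
We denote by $\omega(B)$ the set of limits of translates $B(t_n+\cdot,\cdot)$ with $t_n\to\infty$, the convergence being uniform on $[-T,T]\times\R^N$ for every $T$.

\begin{assumption}\label{as2}
The data $u_\lambda$, $\lambda\ge0$, are admissible, depend continuously on $\lambda$ in $L^1((0,\infty)\times\R^N)$, and vanish for $\lambda=0$. If $\lambda<\lambda'$, then $u_\lambda\le u_{\lambda'}$, with strict inequality on a subset of $(0,a^*)\times\R^N$ of positive measure.
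\end{assumption}

Our first result needs no further condition on the life history.

\begin{theorem}\label{th1}
Under Assumption \ref{as2} there is $\lambda^*\in(0,\infty]$ such that the solution goes extinct for $\lambda<\lambda^*$ and propagates for $\lambda>\lambda^*$. If $\lambda^*<\infty$, then $u_{\lambda^*}$ generates a threshold solution. For every threshold solution $B$ and every sequence $t_n\to\infty$, a subsequence of $B(t_n+\cdot,\cdot)$ converges in the above sense to a nucleus.
\end{theorem}

Our main results identify these nuclei in the following situation.

\begin{assumption}\label{as3}
There are $0<h<m$ and an even function $\gamma_0$, vanishing outside $[-h,h]$, such that $\gamma(a)=\gamma_0(a-m)$. Moreover $d=0$ on $(m-h,m+h)$. We set $D_0=D(m)>0$.
\end{assumption}

\begin{theorem}\label{th2}
Let Assumption \ref{as3} hold and let $B$ be a threshold solution.
\begin{enumerate}[label=(\roman*)]
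\item We have $\sup_x|B(t+2m,x)-B(t,x)|\to0$ as $t\to\infty$. In particular, $\omega(B)$ consists of $2m$-periodic nuclei.
\item If $f$ extends analytically to a neighborhood of $[0,\kappa_2]$, there is a $2m$-periodic nucleus $U$ such that $\sup_x|B(t,x)-U(t,x)|\to0$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

A stationary nucleus is also periodic. The next theorem excludes this possibility when maturation is long.

\begin{theorem}\label{th3}
Let Assumption \ref{as3} hold. The constants below depend only on $N$, $f$, $\gamma_0$, $D_0$ and on their subscripts. In particular, they do not depend on $m$.
\begin{enumerate}[label=(\roman*)]
\item Let $B$ be a threshold solution with $u_0\le\overline\varphi_2\one_{[0,\Lambda]\times\BB_\Lambda}$. Every $U\in\omega(B)$ satisfies $\sup U\ge\kappa_1$ and, for all $\eps>0$,
\[
\int_0^{2m}\!\!\int_{\R^N}f(U)\dd x\dd t\le C_\Lambda,\qquad
\big|\{t\in[0,2m]:\ \sup_xU(t,x)\ge\eps\}\big|\le C_{\Lambda,\eps}.
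\]
Hence no element of $\omega(B)$ is stationary if $2m>C_{\Lambda,\kappa_1}$.
\item There is $\Lambda_0$ such that, for every $m>\Lambda_0$, the family $u_\lambda=\overline\varphi_2\one_{[0,\lambda]\times\BB_\lambda}$ has $\lambda^*\le\Lambda_0$. Thus (i) applies to its threshold solution with $\Lambda=\Lambda_0$.
\end{enumerate}
\end{theorem}

For analytic $f$ and large $m$, the threshold solution of this family therefore converges to a periodic orbit whose birth rate is localized in time as well as in space. For other life histories the classical picture survives. We write $\hat\gamma(\omega)=\int_0^\infty e^{-i\omega a}\gamma(a)\dd a$.

\begin{theorem}\label{th4}
Assume one of the following conditions.
\begin{enumerate}[label=(\alph*)]
\item $\gamma$ is nonincreasing.
\item $D$ is constant on $\supp\gamma$ and, for some $L'>\sup f'$, the curve $\hat\gamma(\R)$ avoids the open disc with diameter $[1/L',1]$.
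\end{enumerate}
Then $\omega(B)$ consists of stationary nuclei for every threshold solution $B$.
\end{theorem}

We do not determine the dynamics of nuclei for an arbitrary nonsymmetric $\gamma$, and we do not claim that periodic nuclei are unique.

The proofs use several ideas from earlier work. Theorem \ref{th1} comes from a Liouville theorem which says that entire solutions other than $0$ and $\kappa_2$ are unstable. We prove it by a linear form of the sliding method \cite{BN}. The link between sharp thresholds and instability is central in \cite{P}. For Theorem \ref{th2} we observe that \eqref{model}, read one period at a time, is a Gauss--Seidel iteration for an energy on periodic functions. Period two and decreasing energies for symmetric interactions go back to threshold networks \cite{GO,GFP}, and periodic solutions of Volterra equations with symmetric kernels were studied in \cite{CDM}. Convergence to one orbit follows the method of \L ojasiewicz and Simon \cite{Lo,S}, in the discrete form of \cite{AB}; compare \cite{Hu} for nonlocal ground states. Theorem \ref{th4} uses the multipliers of Zames and Falb \cite{ZF}, and its part (a) is a spatial counterpart of Londen's theorem \cite{L}.

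Section \ref{s2} sets up the integral equation and gives criteria for extinction and propagation. Section \ref{s3} studies the threshold set and proves Theorem \ref{th1}. The main results, Theorems \ref{th2} and \ref{th3}, are proved in Section \ref{s4}. Section \ref{s5} treats the stationary case.

\section{Preliminaries}\label{s2}

Points of $\R^{1+N}$ are written $p=(t,x)$, and a \emph{past half-space} is a set $\{t<t_0\}$. We put $L=\sup f'$ and fix $\delta\in(0,\kappa_1/2)$ and $\varrho<1$ such that $f'\le\varrho$ on $[0,2\delta]$. We use the primitives
\[
F(s)=\int_0^sf,\qquad F^*(z)=\int_0^zf^{-1},\qquad\text{which satisfy}\quad F(s)+F^*(f(s))=sf(s).
\]
Assumption \ref{as1}(iii) is equivalent to $2F^*(\kappa_2)<\kappa_2^2$.

\subsection{Volterra formulation and comparison principle}

Solutions of \eqref{model} are understood in the mild sense:
\begin{equation}\label{char}
u(t,a,\cdot)=\begin{dcases}
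\Pi(a)\,G_{D(a)}*f(B(t-a,\cdot)), & a<t,\\
\frac{\Pi(a)}{\Pi(a-t)}\,G_{D(a)-D(a-t)}*u_0(a-t,\cdot), & a\ge t.
\end{dcases}
\end{equation}
Extending $B$ by zero for $t\le0$, we obtain
\begin{equation}\label{volt}
B=H+k*f(B),\qquad H(t,\cdot)=\one_{t>0}\int_0^\infty\frac{\gamma(s+t)}{\Pi(s)}\,G_{D(s+t)-D(s)}*u_0(s,\cdot)\dd s .
\end{equation}
For admissible data, $\|H(t,\cdot)\|_\infty+\|H(t,\cdot)\|_1\le Ce^{-\underline\mu t}$, and $\sup_tH(t,x)\to0$ as $|x|\to\infty$. Furthermore,
\begin{equation}\label{mass}
\iint H=\iint\frac{u_0(s,x)}{\Pi(s)}\Big(\int_s^\infty\gamma\Big)\dd s\dd x .
\end{equation}

\begin{lemma}\label{basic}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Let $V,V'\ge0$ be Borel functions, bounded on past half-spaces. If $V\le V'$ for $t\le t_0$ and $V-k*f(V)\le V'-k*f(V')$ for $t>t_0$, then $V\le V'$.
\item For each admissible datum, \eqref{volt} has a unique bounded solution, and $B-H$ is uniformly continuous. The bound and the modulus of continuity are uniform over all data dominated by a fixed admissible datum. On bounded time intervals, $\|B(t,\cdot)\|_1$ is bounded and $B\to0$ uniformly as $|x|\to\infty$.
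\end{enumerate}
\end{lemma}

\begin{proof}
Since $L\int e^{-\eta a}\gamma(a)\dd a<1$ for large $\eta$, the measure $\mathcal R=\sum_{j\ge0}(Lk)^{*j}$ is finite on each strip $[0,T]\times\R^N$. In (i), the function $\zeta=(V-V')_+$ vanishes for $t\le t_0$ and satisfies $\zeta\le Lk*\zeta$. Iterating gives $\zeta=0$.

For the same reason, the Picard iteration for \eqref{volt} converges, and any two solutions satisfy
\begin{equation}\label{res}
|B-B'|\le\mathcal R*|H-H'| .
\end{equation}
Taking $H'=0$ gives the last sentence of (ii). By (i), $B\le\bar B$ for every constant with $\bar B\ge\sup H+f(\bar B)$, and such constants exist. Finally, $k*f(B)$ is uniformly continuous because $k\in L^1$.
\end{proof}

Let $B_n$ be solutions whose data are dominated by a fixed admissible datum, and let $p_n=(t_n,x_n)$ with $t_n\to\infty$. By the Arzel\`a--Ascoli theorem, a subsequence of $B_n(p_n+\cdot)$ converges locally uniformly to an entire solution. We call it a \emph{limit solution} along $(p_n)$. We pass to subsequences without further mention.

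\subsection{Entire solutions}

\begin{lemma}\label{smp}
There is $T_0>0$ with the following property. Let $\zeta\colon\R^{1+N}\to[0,\infty]$ be lower semicontinuous, with $\zeta\ge\ell\,k*\zeta$ for some $\ell>0$. If $\zeta(t_0,x_0)=0$, then $\zeta=0$ on $\{t<t_0-T_0\}$. If $\zeta(t_0,x_0)<\infty$, then $\zeta$ is finite on a dense subset of $\{t<t_0-T_0\}$.
\end{lemma}

\begin{proof}
The support of $k$ contains $E\times\R^N$, where $E$ is the set of density points of $\{\gamma>0\}$. By Steinhaus' theorem, $E+E$ contains an interval. Hence the finite sums of points of $\supp k$ cover a set $\{t>T_0\}$.

If $\zeta(p)=0$, then $\zeta(p-q)=0$ for $k$-almost every $q$. The same holds with ``$<\infty$'' in place of ``$=0$''. Therefore the closed sets $\{\zeta=0\}$ and $\overline{\{\zeta<\infty\}}$ are stable under subtraction of points of $\supp k$, and the lemma follows.
\end{proof}

\begin{lemma}\label{ent}\leavevmode
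\begin{enumerate}[label=(\roman*)]
\item Every entire solution satisfies $U\le\kappa_2$. If $U\not\equiv0$, then $\sup U\ge\kappa_1$ on each past half-space.
\item Two ordered entire solutions that agree at one point are equal.
\item The entire solutions form a compact subset of $C^1_{\rm loc}(\R^{1+N})$ and have uniformly bounded gradients. Each directional derivative $z=\partial_eU$ solves $z=k*(f'(U)z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The supremum $s$ of $U$ on a past half-space satisfies $s\le f(s)$, so $s\in\{0\}\cup[\kappa_1,\kappa_2]$. If $s=0$, then $U\equiv0$ by Lemma \ref{basic}(i). This proves (i). For (ii), apply Lemma \ref{smp} to the difference, with $\ell=\min_{[0,\kappa_2]}f'$, and then use Lemma \ref{basic}(i).

For (iii), write $k=k_0+k_1$ with $k_0\in C_c^\infty$ and $L\|k_1\|_1\le\frac12$. Then
\[
\|U(\cdot+q)-U\|_\infty\le C|q|+\tfrac12\|U(\cdot+q)-U\|_\infty ,
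\]
so entire solutions are uniformly Lipschitz. For $|e|=1$, the quotients $z_r=(U(\cdot+re)-U)/r$ are thus bounded. They solve $z_r=k*(c_rz_r)$, where $c_r=\int_0^1f'((1-s)U+sU(\cdot+re))\dd s$. The functions $c_r$ have a modulus of continuity $\varpi$ that is independent of $r$ and $U$. The same splitting gives
\[
\|z_r(\cdot+q)-z_r\|_\infty\le C(|q|+\varpi(|q|))+\tfrac12\|z_r(\cdot+q)-z_r\|_\infty .
\]
Hence the $z_r$ are equicontinuous, uniformly in $U$. We conclude by letting $r\to0$.
\end{proof}

\subsection{Extinction and propagation}

The next lemma will be used in dimensions $n=N$ and $n=N+1$.

\begin{lemma}\label{seed}
Let $\bar k\in L^1_+(\R^n)$ be even, with unbounded support and $2F^*(\kappa_2)/\kappa_2^2<\|\bar k\|_1\le1$. There are a closed ball $\DD$ and a function $\phi\colon\R^n\to[0,\kappa_2]$ such that
\[
\phi=\one_\DD\,f(\bar k*\phi),\qquad M:=\max_\DD\bar k*\phi\in(\kappa_1,\kappa_2).
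\]
Moreover, let $W$ be bounded, continuous and positive, with $W\ge\bar k*f(W)$ in $\R^n$ and $W\ge\bar k*\phi$ in $\DD$. Then $W\ge M$ in $\R^n$.
\end{lemma}

\begin{proof}
For $[0,\kappa_2]$-valued functions supported in a ball $\DD$, consider the symmetric expression
\[
\mathcal F(\phi,\psi)=\int_\DD\big(\phi\,(\bar k*\psi)-F^*(\phi)-F^*(\psi)\big).
\]
For fixed $\psi$, it is maximized by $\phi=\one_\DD f(\bar k*\psi)$. Put $\phi_0=\kappa_2\one_\DD$ and $\phi_{j+1}=\one_\DD f(\bar k*\phi_j)$. This sequence decreases to a fixed point $\phi$. We have $\mathcal F(\phi_1,\phi_0)\ge\mathcal F(\phi_0,\phi_0)$ and $\mathcal F(\phi_{j+1},\phi_j)\ge\mathcal F(\phi_{j-1},\phi_j)=\mathcal F(\phi_j,\phi_{j-1})$. Hence $\mathcal F(\phi,\phi)\ge\mathcal F(\phi_0,\phi_0)$.

As the radius of $\DD$ tends to infinity, $\mathcal F(\phi_0,\phi_0)/|\DD|\to\|\bar k\|_1\kappa_2^2-2F^*(\kappa_2)>0$. For a large ball we therefore have $M>0$. Since $\phi\le f(M)\one_\DD$ and $\bar k*\one_\DD<1$, we get $M<f(M)$, that is, $M\in(\kappa_1,\kappa_2)$.

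Let $Z$ be the set of $z\in\R^n$ such that $W(z+\cdot)\ge\bar k*\phi$ in $\DD$. It is closed and contains $0$. If $z\in Z$, then $f(W(z+\cdot))\ge\phi$, with strict inequality outside $\DD$. It follows that $W(z+\cdot)>\bar k*\phi$ everywhere. So $Z$ is open, and $Z=\R^n$.
\end{proof}

\begin{lemma}\label{crit}
Let $B$ be a solution with admissible datum.
\begin{enumerate}[label=(\roman*)]
\item It goes extinct if $\liminf_{t\to\infty}\sup_xB(t,x)=0$, and also if $B\le\delta$ for all large $t$.
\item If it does not propagate, then $\limsup_{t\to\infty}\sup_xB(t,x)<\kappa_2$.
\item Under Assumption \ref{as2}, the set of $\lambda$ giving extinction and the set of $\lambda$ giving propagation are open in $\R_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar B=\max\{\delta,\sup B\}$. Choose $A$ so large that $\sup_{t\ge A}H+f(\delta)+f(\bar B)\int_A^\infty\gamma\le\delta$, and that Lemma \ref{seed} applies to $\bar k=\int_0^Ak(a,\cdot)\dd a$. We first show that, for $t_0>A$ and $z\in\R^N$,
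\begin{align}
B\le\delta\ \text{ on }[t_0-A,t_0]\times\R^N\quad&\Longrightarrow\quad\text{extinction},\label{cE}\\
B\ge M\ \text{ on }[t_0-A,t_0]\times(z+\DD)\quad&\Longrightarrow\quad\text{propagation}.\label{cP}
\end{align}
In the first case, compare $B$ with the function equal to $\bar B$ for $t<t_0-A$ and to $\delta$ afterwards. We get $B\le\delta$ for $t\ge t_0$. All limit solutions then vanish by Lemma \ref{ent}(i), which means extinction.

In the second case we may take $z=0$. Comparison with $\one_{t\ge t_0-A}\one_\DD\,(\bar k*\phi)$ shows that the continuous function $W(x)=\liminf_{t\to\infty}B(t,x)$ satisfies $W\ge\bar k*\phi$ in $\DD$. By Fatou's lemma, $W\ge(\int_0^\infty k\dd a)*f(W)$. Hence $W>0$, and Lemma \ref{seed} gives $\inf W\ge M>\kappa_1$. Since $\inf W\ge f(\inf W)$, we obtain $W\ge\kappa_2$. Propagation follows from the compactness of translates and Lemma \ref{ent}(i).

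If $\sup_xB(t_n,x)\to0$ with $t_n\to\infty$, every limit solution along any sequence $(t_n,x_n)$ vanishes at the origin, hence identically. So \eqref{cE} applies at $t_0=t_n$ for large $n$. This proves (i). The upper limit in (ii) is at most $\kappa_2$. If it equals $\kappa_2$, some limit solution takes the value $\kappa_2$, hence is constant, and \eqref{cP} applies.

For (iii), let $\lambda\to\lambda_0$. The constants above can be chosen uniformly. We have $H_\lambda\to H_{\lambda_0}$ in $L^1$, so \eqref{res} gives $B_\lambda\to B_{\lambda_0}$ in $L^1$ on strips. By equicontinuity, $B_\lambda-H_\lambda$ converges uniformly on strips, while $H_\lambda\le Ce^{-\underline\mu t}$. If $B_{\lambda_0}$ goes extinct or propagates, the hypothesis of \eqref{cE} or \eqref{cP} holds with a fixed margin for all large $t_0$. It therefore persists for $\lambda$ near $\lambda_0$.
\end{proof}

\section{The threshold set}\label{s3}

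\subsection{Instability of entire solutions}

\begin{proposition}\label{liou}
Let $U$ be an entire solution, and let $w_n,c_n\ge0$ be Borel functions on $\R^{1+N}$ such that:
\begin{enumerate}[label=(\alph*)]
\item $w_n\ge k*(c_nw_n)$, and $c_n\to f'(U)$ locally uniformly;
\item on each compact subset of $\{U>\delta\}\cap\{t\le0\}$, we have $w_n\ge1$ for large $n$;
\item the sequence $w_n(0)$ is bounded.
\end{enumerate}
Then $U\equiv0$ or $U\equiv\kappa_2$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Redefine $w_n=+\infty$ for $t>0$. This preserves (a), because $k$ vanishes for $a\le0$. Let
\[
w(p)=\liminf_{n\to\infty,\ p'\to p}w_n(p')
\]
be the lower relaxed limit. It is lower semicontinuous, $w(0)<\infty$, and by Fatou's lemma
\begin{equation}\label{sup}
w\ge k*(f'(U)w)\ \text{ in }\R^{1+N},\qquad w\ge1\ \text{ on }\{U>\delta\}.
\end{equation}
We may assume that $U\not\equiv0$, so that $\{U>\delta\}$ is nonempty.

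\emph{Step 2.} Fix $e\in\R^{1+N}$ with nonpositive time component. Put $z=\partial_eU$ and
\[
C=\sup_{\{U>\delta\}}\frac{z_+}{w}\in[0,\infty).
\]
For $C'>C$, the bounded function $\zeta=(z-C'w)_+$ vanishes on $\{U>\delta\}$. Hence $\zeta\le k*(f'(U)\zeta)\le\varrho\sup\zeta$, and $\zeta=0$. Thus $z\le Cw$ wherever $w$ is finite.

We claim that $C=0$. Otherwise, choose $p_n\in\{U>\delta\}$ with $z(p_n)/w(p_n)\to C$. Let $\hat U$ be the $C^1_{\rm loc}$ limit of $U(p_n+\cdot)$, and let $\hat w$ be the lower relaxed limit of $w(p_n+\cdot)$. The pair $(\hat U,\hat w)$ satisfies \eqref{sup}. The function $\hat\zeta=C\hat w-\partial_e\hat U$ is nonnegative and lower semicontinuous, vanishes at the origin, and satisfies $\hat\zeta\ge k*(f'(\hat U)\hat\zeta)$. By Lemma \ref{smp}, it vanishes on $\{t<-T_0\}$. Consequently,
\[
\partial_e\hat U\ge C\quad\text{on }\{t<-T_0\}\cap\{\hat U>\delta\}.
\]
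Since $\hat U(0)\ge\delta$, this set contains a point $p$ by Lemma \ref{ent}(i). The ray $p+re$, $r\ge0$, never leaves the set, so $\hat U$ is unbounded along it. This contradiction proves the claim.

\emph{Step 3.} By Lemma \ref{smp}, $w$ is finite on a dense subset of $\{t<-T_0\}$. Step 2 then gives $\partial_eU\le0$ in this half-space for all the directions $e$ considered. So $U$ is independent of $x$ and nondecreasing in $t$ there. Its limit $\kappa$ as $t\to-\infty$ is a fixed point of $f$, and $\kappa\ne0$ by Lemma \ref{ent}(i).

Suppose that $\kappa=\kappa_1$. Then $U>\delta$ and $f'(U)\ge1+\alpha$ on some past half-space, with $\alpha>0$. The infimum $\iota\in[1,\infty)$ of $w$ on this half-space satisfies $\iota\ge(1+\alpha)\iota$, which is impossible. Hence $\kappa=\kappa_2$, and $U\equiv\kappa_2$ by Lemma \ref{ent}.
\end{proof}

\subsection{The sharp threshold property}

\begin{proposition}\label{unord}
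Let $u_0\le u_0'$ be admissible data that differ on a subset of $(0,a^*)\times\R^N$ of positive measure. If $B$ does not go extinct, then $B'$ propagates.
\end{proposition}

\begin{proof}
Suppose that $B'$ does not propagate. For $r\in[0,1]$, let $B_r$ be the solution with datum $(1-r)u_0+ru_0'$, and let $A_r=\{B_r\ge\delta\}$. The sets $A_r$ increase with $r$, are bounded on each strip, and contain points with arbitrarily large $t$. For $r<r'$, put
\[
g(r,r')=\lim_{T\to\infty}\ \inf_{A_r\cap\{t\ge T\}}(B_{r'}-B_r).
\]
Evaluating at points of $A_0$ gives $\sum_{j<n}g(\frac jn,\frac{j+1}n)\le\sup B'$. So for each $n$ there are $r_n<r_n'$ with $g(r_n,r_n')\le C/n$.

Fix $n$, and set $v=B_{r_n'}-B_{r_n}$ and $A=A_{r_n}$. We have $v\ge\ell\,k*v$ for some $\ell>0$, and $v$ is positive on a set of positive measure by \eqref{mass}. The continuous function $k*v$ is therefore not identically zero. Lemma \ref{smp} shows that it is positive on a set $\{t\ge T_1\}$. Hence $v$ is locally bounded away from zero there.

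We claim that there are $0<\eps_n\le C/n$ and $p_n=(t_n,x_n)\in A$, with $t_n\ge n$, such that
\begin{equation}\label{pick}
v(p_n)\le2\eps_n,\qquad v\ge\eps_n\ \text{ on }A\cap\{t_n-n\le t\le t_n\}.
\end{equation}
If $g=g(r_n,r_n')>0$, take $\eps_n=3g/4$ and a sufficiently late point of $A$ where $v\le3g/2$. If $g=0$, the infimum $\iota(T)$ of $v$ on $A\cap\{T_1\le t\le T\}$ is positive and tends to $0$. Take $T$ so large that $2\iota(T)<\min\{C/n,\iota(T_1+n)\}$, set $\eps_n=\iota(T)$, and choose a point of that set where $v\le2\eps_n$.

Let $U\le U'$ be the limit solutions of $B_{r_n}$ and $B_{r_n'}$ along $(p_n)$. They agree at the origin, so $U=U'$. By \eqref{pick}, Proposition \ref{liou} applies to
\[
w_n=\eps_n^{-1}(B_{r_n'}-B_{r_n})(p_n+\cdot),\qquad
c_n=\int_0^1f'\big((1-s)B_{r_n}+sB_{r_n'}\big)(p_n+\cdot)\dd s .
\]
Since $U(0)\ge\delta$, we get $U\equiv\kappa_2$. This contradicts Lemma \ref{crit}(ii) for $B'$.
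\end{proof}

\subsection{Localization}

If $u_0$ vanishes for $|x|\ge R_0$, then
\begin{equation}\label{refl}
B(t,x')\le B(t,x)\quad\text{whenever }x'\ne x\text{ and }\ \frac{x+x'}2\cdot\frac{x'-x}{|x'-x|}\ge R_0 .
\end{equation}
This is the usual reflection property. To see it, let $\mathbb H=\{x\cdot e>c\}$ with $|e|=1$ and $c\ge R_0$, and let $x\mapsto\tilde x$ be the reflection in $\partial\mathbb H$. The bounded functions with $\varphi(x)\le\varphi(\tilde x)$ on $\mathbb H$ form a convex cone that contains each $u_0(s,\cdot)$. This cone is preserved by composition with $f$. It is also preserved by convolution with $G_r$, because $G_r(x-y)\ge G_r(x-\tilde y)$ for $x,y\in\mathbb H$. Hence it contains all Picard iterates of \eqref{volt} at every time.

\begin{lemma}\label{front}
Let $U=U(t,\xi)$ be an entire solution that depends on $x$ only through $\xi=x\cdot e$, with $|e|=1$. Suppose that $U$ is nonincreasing in $\xi$, that $U(0,0)\ge\delta$, and that $U\le\delta$ for $t\le0$, $\xi>1$. Then $\sup U=\kappa_2$.
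\end{lemma}

\begin{proof}
The function $P(t)=U(t,-\infty)$ is an entire solution with $P(0)\ge\delta$. For $j\ge1$, put
\[
\eps_j=\inf\{P(t)-U(t,-j):\ t\le0,\ P(t)\ge\delta\}.
\]
Taking $t=0$ shows that $\eps_j\to0$. Moreover $\eps_j>0$. Otherwise, translating in time along a minimizing sequence, we would obtain limits of $P$ and $U$ that touch, and so coincide. The common limit would be at least $\delta$ at the origin and at most $\delta$ for $t\le0$, contrary to Lemma \ref{ent}(i).

Choose $\tau_j\le0$ with $P(\tau_j)\ge\delta$ and $P(\tau_j)-U(\tau_j,-j)\le2\eps_j$. Set $P_j=P(\tau_j+\cdot)$ and $U_j^\pm(t,x)=U(\tau_j+t,-j\pm x\cdot e)$. These are entire solutions, since $k$ is even in $y$. By Lemma \ref{ent}(ii), all three sequences converge to the same limit $\hat P$. Consider
\[
w_j=\eps_j^{-1}\big[(P_j-U_j^+)+(P_j-U_j^-)\big].
\]
Each of the two nonnegative differences solves a linear equation $v=k*(c_j^\pm v)$, with $c_j^\pm\to f'(\hat P)$ locally uniformly. Hence $w_j\ge k*(c_jw_j)$ with $c_j=\min\{c_j^+,c_j^-\}$. Also $w_j(0)\le4$. One of the numbers $-j\pm x\cdot e$ is at least $-j$, so $w_j\ge1$ wherever $t\le0$ and $P_j\ge\delta$. Since $\hat P(0)\ge\delta$, Proposition \ref{liou} gives $\hat P\equiv\kappa_2$.
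\end{proof}

\begin{proposition}\label{loc}
Every threshold solution satisfies
\[
\lim_{|x|\to\infty}\sup_tB(t,x)=0,\qquad\sup_t\|B(t,\cdot)\|_1<\infty .
\]
\end{proposition}

\begin{proof}
Let $r(T)=\sup\{|x|:B(t,x)\ge\delta\text{ for some }t\le T\}$, which is finite for large $T$. Suppose that $r(T)\to\infty$. Choose $p_n=(t_n,x_n)$ with $t_n\le n$, $B(p_n)\ge\delta$ and $|x_n|\ge r(n)-1$. Then $t_n\to\infty$, and we may assume that $x_n/|x_n|\to e$. Let $U$ be a limit solution along $(p_n)$.

If $(x'-x)\cdot e>0$, then \eqref{refl} applies to $x_n+x$ and $x_n+x'$ for large $n$, so $U(t,x')\le U(t,x)$. By continuity, $U$ depends only on $t$ and $\xi=x\cdot e$, and is nonincreasing in $\xi$. The choice of $p_n$ gives the other hypotheses of Lemma \ref{front}. Hence $\sup U=\kappa_2$, which contradicts Lemma \ref{crit}(ii).

Thus $B<\delta$ outside some ball $\BB_R$, at all times. Every limit solution along a sequence with $|x_n|\to\infty$ is then at most $\delta$, and so vanishes. Together with Lemma \ref{basic}(ii), this proves the first assertion. Finally, $f(B)\le\varrho B+C\one_{\BB_R}$, and \eqref{volt} gives $(1-\varrho)\sup_{t\le T}\|B(t,\cdot)\|_1\le C'$ for every $T$.
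\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
By comparison and Lemma \ref{crit}(iii), the parameters giving extinction form an interval $[0,\lambda^*)$ with $\lambda^*>0$. If $\lambda^*<\infty$, Proposition \ref{unord} gives propagation for all $\lambda>\lambda^*$. There is no propagation at $\lambda^*$, because propagation is an open property.

Let $B$ be any threshold solution, and let $U$ be a limit solution along $(t_n,0)$. By Proposition \ref{loc}, the convergence is uniform on strips and $U$ vanishes at spatial infinity, uniformly in $t$. Lemma \ref{crit} gives $U\not\equiv0$ and $\sup U<\kappa_2$. Finally, $U>0$ by Lemma \ref{ent}(ii).
\end{proof}

\section{Proof of the main results}\label{s4}

In this section Assumption \ref{as3} holds and $B$ is a threshold solution. With $G=G_{D_0}$, we have $k(a,y)=\gamma(a)G(y)$. Moreover $\gamma(a)=\gamma(2m-a)$, and $H=0$ for $t>2m$.

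\subsection{The period map as a descent method}

Let $\QQ=(0,2m]\times\R^N$, and let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\QQ)$. Define
\[
(\LL g)(t,\cdot)=\int_0^t\gamma(t-s)\,G*g(s,\cdot)\dd s .
\]
By the symmetry of $\gamma$, the adjoint of $\LL$ is
\[
(\LL^*g)(t,\cdot)=\int_t^{2m}\gamma(t-s+2m)\,G*g(s,\cdot)\dd s .
\]
Thus the self-adjoint operator $\KK=\LL+\LL^*$ is the convolution with $k$ on $2m$-periodic functions. These three operators have norm at most $1$ on $L^2(\QQ)$ and on $L^\infty(\QQ)$.

Let $B_n$ be the restriction of $B(2mn+\cdot,\cdot)$ to $\QQ$, and put $b_n=f(B_n)$. Equation \eqref{volt} becomes
\begin{equation}\label{GS}
B_0=H+\LL b_0,\qquad B_n=\LL b_n+\LL^*b_{n-1}\quad(n\ge1).
\end{equation}
This is the Gauss--Seidel scheme for the functional
\[
\EE(b)=\int_\QQ F^*(b)-\tfrac12\langle b,\KK b\rangle,\qquad\text{whose gradient is}\quad\MM(b)=f^{-1}(b)-\KK b .
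\]

\begin{lemma}\label{desc}
Let $v_n=b_{n-1}-b_n$. For $n\ge1$,
\[
\EE(b_{n-1})-\EE(b_n)\ge\frac1{2L}\|v_n\|_2^2,\qquad\|\MM(b_n)\|_2\le\|v_n\|_2 .
\]
Moreover, $\EE(b_0)\le\langle b_0,H\rangle$.
\end{lemma}

\begin{proof}
We have $(F^*)'(b_n)=B_n$ and $(F^*)''\ge1/L$. Therefore
\[
\int_\QQ\big(F^*(b_{n-1})-F^*(b_n)\big)\ge\langle B_n,v_n\rangle+\frac1{2L}\|v_n\|_2^2 .
\]
On the other hand, $\frac12\langle b,\KK b\rangle=\langle b,\LL b\rangle$, and \eqref{GS} gives
\[
\langle b_{n-1},\LL b_{n-1}\rangle-\langle b_n,\LL b_n\rangle=\langle v_n,\LL^*b_{n-1}+\LL b_n\rangle=\langle v_n,B_n\rangle .
\]
Subtracting proves the first inequality. The second follows from $\MM(b_n)=\LL^*v_n$. Finally,
\[
\EE(b_0)=\int_\QQ\big(b_0B_0-F(B_0)\big)-\langle b_0,B_0-H\rangle\le\langle b_0,H\rangle.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}(i)]
Let $Y=L^2(\QQ)\cap L^\infty(\QQ)$. The sequence $(b_n)_{n\ge1}$ is bounded and equicontinuous. By Proposition \ref{loc}, it is bounded in $L^1(\QQ)$ and uniformly small for large $|x|$. Hence it is precompact in $Y$, and $\EE(b_n)$ is bounded. Lemma \ref{desc} gives $v_n\to0$ in $L^2(\QQ)$, and precompactness gives $v_n\to0$ in $Y$. The assertion follows, since $f^{-1}$ is Lipschitz on the range of $f(B)$.
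\end{proof}

Let $\Omega$ be the set of limit points of $(b_n)$ in $Y$. It is compact, $\MM$ vanishes on it, and $\EE$ is equal on it to $\EE_\infty=\lim\EE(b_n)$. The elements of $\omega(B)$ are the time translates of the periodic extensions of $f^{-1}(b_*)$, $b_*\in\Omega$.

\subsection{Convergence to one periodic orbit}

Suppose now that $f$ is analytic near $[0,\kappa_2]$. Since $f'>0$ and $f(0)=0$, the maps $\EE$ and $\MM$ are analytic from a neighborhood of $\Omega$ in $Y$ to $\R$ and $Y$, respectively. We use \L ojasiewicz's inequality \cite{Lo}: if $\Gamma$ is real analytic near the origin of a Euclidean space and $\nabla\Gamma(0)=0$, then $|\Gamma-\Gamma(0)|^\theta\le C|\nabla\Gamma|$ near the origin, for some $\theta\in[\frac12,1)$.

\begin{lemma}\label{LS}
For each $b_*\in\Omega$ there are $\theta\in[\frac12,1)$ and $C>0$ such that $|\EE(b)-\EE_\infty|^\theta\le C\|\MM(b)\|_2$ for all $b$ near $b_*$ in $Y$.
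\end{lemma}

\begin{proof}
Let $U=f^{-1}(b_*)$. The derivative $\mathcal A=\MM'(b_*)=1/f'(U)-\KK$ is self-adjoint on $L^2(\QQ)$, and
\[
f'(U)\mathcal A=\big(I-f'(0)\KK\big)-\big(f'(U)-f'(0)\big)\KK .
\]
The first operator on the right is invertible because $f'(0)<1$. The second is a norm limit of Hilbert--Schmidt operators, because $k\in L^2$ and $U\to0$ as $|x|\to\infty$. So $\mathcal A$ is Fredholm. Let $\mathcal N$ be its kernel and $\mathcal P$ the orthogonal projection onto $\mathcal N$. Then $\mathcal A+\mathcal P$ is invertible on $L^2(\QQ)$. Since $\KK$ maps $L^2$ into $L^\infty$, we have $\mathcal N\subset Y$, and $\mathcal A+\mathcal P$ is also invertible on $Y$.

Consequently, $\mathcal T(b)=\MM(b)+\mathcal P(b-b_*)$ is an analytic diffeomorphism from a small ball of $Y$ centered at $b_*$ onto a neighborhood of $0$. On this ball, $\MM'(b)$ is close to $\mathcal A$ in the operator norm of $L^2$. Hence $\MM$ and $\mathcal T^{-1}$ are Lipschitz for the $L^2$ norm.

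For $b$ near $b_*$, put $\xi=\mathcal P(b-b_*)$ and $\tilde b=\mathcal T^{-1}(\xi)$. Then $\|b-\tilde b\|_2\le C\|\MM(b)\|_2$. It follows that $\|\MM\|_2\le C\|\MM(b)\|_2$ on the segment from $b$ to $\tilde b$, and so
\[
|\EE(b)-\EE(\tilde b)|\le C\|\MM(b)\|_2^2 .
\]
The function $\Gamma=\EE\circ\mathcal T^{-1}|_{\mathcal N}$ is analytic, and $|\nabla\Gamma(\xi)|\le C\|\MM(\tilde b)\|_2\le C\|\MM(b)\|_2$. \L ojasiewicz's inequality gives $|\EE(\tilde b)-\EE_\infty|^\theta\le C\|\MM(b)\|_2$. Combining the two estimates proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}(ii)]
Let $e_n=\EE(b_n)-\EE_\infty\ge0$. If $e_n=0$ for some $n$, the sequence $(b_n)$ is eventually constant by Lemma \ref{desc}. Otherwise, cover $\Omega$ by finitely many of the neighborhoods given by Lemma \ref{LS}, and take the largest exponent $\theta$. For large $n$ we get $e_n^\theta\le C\|v_n\|_2$. By concavity and Lemma \ref{desc},
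\[
e_n^{1-\theta}-e_{n+1}^{1-\theta}\ge(1-\theta)\,e_n^{-\theta}(e_n-e_{n+1})\ge c\,\frac{\|v_{n+1}\|_2^2}{\|v_n\|_2}.
\]
Hence $2\|v_{n+1}\|_2\le\|v_n\|_2+c^{-1}(e_n^{1-\theta}-e_{n+1}^{1-\theta})$. Summation gives $\sum\|v_n\|_2<\infty$. So $(b_n)$ converges in $L^2(\QQ)$, and by precompactness in $Y$. If $b_*$ is the limit, the periodic extension of $f^{-1}(b_*)$ is the required nucleus.
\end{proof}

\subsection{Long maturation}

The energy of the first period is bounded independently of $m$. We show that it controls the number of births in every limiting period. The first step is an identity of Pohozaev type.

\begin{lemma}\label{poh}
Every $2m$-periodic nucleus $U$ satisfies
\[
\EE(f(U))=\frac{D_0}N\int_\QQ f'(U)\,|\nabla_xU|^2 .
\]
\end{lemma}

\begin{proof}
Put $b=f(U)$, so that $U=\KK b$. For some $R$ we have $b\le\varrho U+\kappa_2\one_{\BB_R}$. Iterating this inequality gives
\[
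\sup_tU(t,\cdot)\le\kappa_2\sum_{j\ge1}\varrho^{j-1}G_{jD_0}*\one_{\BB_R}.
\]
Hence $U$ decays exponentially in $x$. So do $\nabla_xU$ and $\Delta_xU$, as we see by differentiating $G$. This justifies the integrations by parts below.

From $yG(y)=-2D_0\nabla G(y)$ we obtain $x\cdot\nabla_xU=\KK(x\cdot\nabla_xb)-2D_0\Delta_xU$. Take the inner product with $b$ and use that $\KK$ is self-adjoint:
\[
-N\int_\QQ F(U)=-N\int_\QQ F^*(b)+2D_0\int_\QQ f'(U)\,|\nabla_xU|^2 .
\]
Finally, $\EE(b)=\int_\QQ(F^*(b)-\frac12bU)=\frac12\int_\QQ(F^*(b)-F(U))$.
\end{proof}

In the rest of this section, $\bar k(t,x)=\gamma_0(t)G(x)$, and $\DD,\phi,M$ are given by Lemma \ref{seed} for this kernel on $\R^{1+N}$. None of these objects depends on $m$.

\begin{lemma}\label{unif}
There is $R_1$, depending only on $N$, $f$, $\gamma_0$, $D_0$ and $R_0$, such that every $2m$-periodic nucleus with property \eqref{refl} satisfies $U\le\delta$ for $|x|\ge R_1$.
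\end{lemma}

\begin{proof}
For a $2m$-periodic entire solution $U$ and a base point $p$, set $V(i,t,x)=U(p+(t+im,x))$ for $i\in\mathbb Z_2=\mathbb Z/2\mathbb Z$. Then
\begin{equation}\label{two}
V(i,\cdot)=\bar k*f(V(i+1,\cdot)),\qquad i\in\mathbb Z_2 .
\end{equation}
The parameter $m$ has disappeared. Equation \eqref{two} has the form \eqref{entire} on the group $\mathbb Z_2\times\R^{1+N}$. Its kernel is integrable and even in $x$, and its support contains $\{1\}\times E_0\times\R^N$, where $E_0=-E_0$ has positive measure. Since $E_0+E_0$ is a neighborhood of $0$, the finite sums of points of the support cover the whole group. Therefore Lemma \ref{smp} holds for \eqref{two} with the whole group in place of the past half-space.

With this replacement, and with all restrictions $t\le0$ deleted, the proofs of Lemma \ref{ent}, Proposition \ref{liou} and Lemma \ref{front} apply to \eqref{two}. Causality is no longer needed: the functions $w_n$ are not redefined, and Lemma \ref{basic}(i) is not used. The only other change is that Step 2 of Proposition \ref{liou} covers every direction $e$. It shows that $V(0,\cdot)$ and $V(1,\cdot)$ are constants. These constants are exchanged by the increasing map $f$, so they equal one fixed point, and $\kappa_1$ is excluded as in Step 3.

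We first show that $\sup U\le\kappa_2-\eps_0$ for all $2m$-periodic nuclei, with $\eps_0>0$ independent of $m$. Otherwise there are nuclei $U_j$ and base points $p_j$ with $U_j(p_j)\to\kappa_2$. The corresponding $V_j$ converge to a solution of \eqref{two} that takes the value $\kappa_2$, and is therefore constant. For large $j$, the positive function $W=\min_iV_j(i,\cdot)$ then satisfies $W\ge M$ on $\DD$ and $W\ge\bar k*f(W)$. By Lemma \ref{seed}, $W\ge M$ everywhere, which is impossible for a nucleus.

Now suppose that the lemma fails. Then there are periodic nuclei $U_j$ with property \eqref{refl} such that $r_j=\max\{|x|:U_j(t,x)\ge\delta\text{ for some }t\}\to\infty$. Take as base points the points where these maxima are attained. As in the proof of Proposition \ref{loc}, the $V_j$ converge to a solution $V$ of \eqref{two} that satisfies the hypotheses of Lemma \ref{front}. Hence $\sup V=\kappa_2$, which contradicts the previous paragraph.
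\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
(i) Since $u_0\le\overline\varphi_2$, we have $H(t,\cdot)\le\kappa_2\int_t^\infty\gamma$, and comparison gives $B\le\kappa_2$. Let $U\in\omega(B)$. Lemma \ref{ent}(i) gives $\sup U\ge\kappa_1$. By Lemmas \ref{poh} and \ref{desc} and by \eqref{mass},
\[
\frac{D_0}N\min_{[0,\kappa_2]}f'\int_\QQ|\nabla_xU|^2\le\EE_\infty\le\langle b_0,H\rangle\le\kappa_2^2\Lambda|\BB_\Lambda| .
\]
The nucleus $U$ inherits \eqref{refl} with $R_0=\Lambda$. By Lemma \ref{unif}, $(U-\delta)_+$ vanishes for $|x|\ge R_1$. Poincar\'e's inequality on $\BB_{R_1}$, applied at each time, yields
\[
\delta^2\,\big|\QQ\cap\{U>2\delta\}\big|\le\int_\QQ(U-\delta)_+^2\le CR_1^2\int_\QQ|\nabla_xU|^2\le C_\Lambda .
\]
Integrating $U=\KK f(U)$ over $\QQ$ gives
\[
\int_\QQ U=\int_\QQ f(U)\le\varrho\int_\QQ U+\kappa_2\big|\QQ\cap\{U>2\delta\}\big| .
\]
This proves the bound on $\int_\QQ f(U)$. Each function $U(t,\cdot)$ has Lipschitz constant at most $\kappa_2\|\nabla G\|_1$. So $\sup_xU(t,x)\ge\eps$ implies $\int f(U(t,x))\dd x\ge c_\eps>0$, and the second bound follows. If $U$ is stationary, then $\sup_xU(t,x)\ge\kappa_1$ for all $t$, and hence $2m\le C_{\Lambda,\kappa_1}$.

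(ii) The family satisfies Assumption \ref{as2}. Let $2h<\lambda<m$. For $m+h-\lambda\le t\le m-h$ we have $\int_0^\lambda\gamma(s+t)\dd s=1$. For such $t$ and for $|x|\le\lambda/2$, \eqref{volt} gives
\[
B(t,x)\ge H(t,x)\ge\kappa_2\int_{\BB_{\lambda/2}}G .
\]
Since $M<\kappa_2$, we can fix $\lambda=\Lambda_0$, independently of $m$, so that $B\ge M$ on a translate $p+\DD$. Then $f(B(p+\cdot))\ge\phi$. By \eqref{volt}, we also have $B((m,0)+\cdot)\ge\bar k*f(B)$. Induction gives $f(B(p+(nm,0)+\cdot))\ge\phi$ for all $n\ge0$. This solution does not go extinct, so $\lambda^*\le\Lambda_0$.
\end{proof}

\section{A stationary case}\label{s5}

We now drop Assumption \ref{as3}. Let $\hat k(\omega,\xi)=\int_0^\infty\gamma(a)e^{-D(a)|\xi|^2}e^{-i\omega a}\dd a$ be the Fourier transform of $k$.

\begin{proposition}\label{mult}
Suppose that there are $L'>L$ and a probability density $\nu$ on $\R$ such that
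\begin{equation}\label{freq}
\Re\big[(1-\hat\nu(\omega))(1-L'\hat k(\omega,\xi))\big]\ge0\qquad\text{for all }(\omega,\xi).
\end{equation}
Then $\omega(B)$ consists of stationary nuclei for every threshold solution $B$.
\end{proposition}

\begin{proof}
Put $b=f(B)$ and $g=B-b/L'$. The map $s\mapsto s-f(s)/L'$ is an increasing bijection of $\R_+$. So there is a strictly convex function $\Psi$ with $\Psi(0)=0$ and $\Psi'(s-f(s)/L')=f(s)$. The quantity
\[
I(z,z')=\Psi(z')-\Psi(z)-\Psi'(z)(z'-z)
\]
is nonnegative and vanishes only when $z=z'$.

Let $b_T$ and $g_T$ be the products of $b$ and $g$ with $\one_{t\le T}$. Then $b_T=\Psi'(g_T)$, and
\[
g_T=k*b_T-b_T/L'+r_T,\qquad r_T=H\one_{t\le T}-(k*b_T)\one_{t>T}.
\]
By Proposition \ref{loc}, $\|b(t,\cdot)\|_2$ is bounded. Since $\int a\gamma(a)\dd a<\infty$, the integral $\int\|r_T(t,\cdot)\|_2\dd t$ is bounded independently of $T$. The integral of $\Psi(g_T)$ is invariant under translations. Writing $\nu*$ for convolution in time, we therefore have
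\[
\int\nu(s)\iint I\big(g_T(t,x),g_T(t-s,x)\big)\dd t\dd x\dd s=\iint b_T\,(g_T-\nu*g_T).
\]
On the right, the contribution of $r_T$ is bounded independently of $T$. The contribution of $k*b_T-b_T/L'$ is nonpositive, by Plancherel's theorem and \eqref{freq}. Letting $T\to\infty$ and using Fatou's lemma, we obtain
\[
\int\nu(s)\iint I\big(g(t,x),g(t-s,x)\big)\dd t\dd x\dd s<\infty .
\]
The part of this integral over $t_n-j\le t\le t_n+j$ tends to zero for each $j$ when $t_n\to\infty$. Hence every $U\in\omega(B)$ is $s$-periodic for $\nu$-almost every $s$. Its periods form a closed subgroup of $\R$ of positive measure, so $U$ is stationary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
(a) Fix $L'>L$. For each $\xi$, the function $\gamma(a)e^{-D(a)|\xi|^2}$ is nonincreasing, so it equals $\pi_\xi((a,\infty))$ a.e.\ for a finite measure $\pi_\xi$. For $\omega\ne0$,
\[
\Re\hat k=\int\frac{\sin\omega r}{\omega}\,\pi_\xi(\mathrm dr),\qquad
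S:=-\frac{\Im\hat k}{\omega}=\int\frac{1-\cos\omega r}{\omega^2}\,\pi_\xi(\mathrm dr)\ge0 .
\]
The function $S$ extends continuously to $\omega=0$, where it is positive, and $S=0$ implies $\Re\hat k=0$. Hence $S$ has a positive minimum on the set $\{\Re\hat k\ge1/L'\}$, which is compact by the Riemann--Lebesgue lemma. For $\nu(s)=\tau^{-1}e^{s/\tau}\one_{s<0}$, the left side of \eqref{freq} equals
\[
\frac{\tau\omega^2}{1+\tau^2\omega^2}\Big[\tau(1-L'\Re\hat k)+L'S\Big].
\]
This is nonnegative when $\tau>0$ is small.

(b) Here $\hat k=\vartheta\hat\gamma(\omega)$, with $\vartheta=\vartheta(\xi)\in(0,1]$. Take $\nu(s)=\gamma(-s)$ and write $z=\hat\gamma(\omega)$, so that $\hat\nu=\bar z$. The left side of \eqref{freq} equals
\[
(1-\vartheta)(1-\Re z)+\vartheta L'\bigg(\Big|z-\frac{L'+1}{2L'}\Big|^2-\Big(\frac{L'-1}{2L'}\Big)^2\bigg).
\]
Both terms are nonnegative. In either case Proposition \ref{mult} applies.
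\end{proof}

\end{document}
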